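# A short proof of the Mikhalkin–Orevkov theorem on maximally writhed links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mikhalkin and Orevkov characterized the real algebraic links in $\mathbb{RP}^3$ with maximal Viro invariant by their plane sections, their projections and their isotopy type. We give a short elementary proof of their theorem, in any genus. The real lines joining conjugate points of the curve satisfy one inequality, which yields the number of components, the isotopy to the model link, and the signs of all crossings. The crossing number is found from an estimate valid for every link in $\mathbb{RP}^3$.

## 1. Introduction

### 1.1.

Throughout, $A\subset\mathbb{CP}^3$ is a smooth connected algebraic curve of degree $d$ and genus $g$. We assume that it is invariant under complex conjugation, lies in no plane, and has real points. Its real locus $L=\mathbb RA$ is an (irreducible) *real algebraic link*. Put
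$$N_d=(d-1)(d-2)/2,\qquad \delta=N_d-g .$$

The projection of $A$ from a generic real point has $\delta$ nodes. A real node is *hyperbolic* if its two preimages are real, and *solitary* if they are conjugate. The hyperbolic nodes are the crossings of the diagram of $L$. Viro [15] assigned signs to the solitary nodes. He proved that the sum of these signs and of the usual signs of the self-crossings of the components of $L$ does not depend on the centre of projection. This sum is the *encomplexed writhe* $w(L)$.

For a smooth link in $\mathbb{RP}^3$, let $\operatorname{cr}$ be the least number of crossings of a generic projection, and $\operatorname{ps}$ the least number of points in a transverse plane section. Both minima are taken over the isotopy class. Write $\mathbb{RP}^3=\mathbb S^3/\pm1$, where $\mathbb S^3=\{|z_1|^2+|z_2|^2=2\}\subset\mathbb C^2$. The *projective torus knot* $T_{\rm proj}(d,d-2)$ is the image of $\mathbb S^3\cap\{z_1^{d}=z_2^{d-2}\}$.

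**Theorem 1** (Mikhalkin–Orevkov [11]). *For $g=0$, the following are equivalent:*

- (i) $|w(L)|=N_d$;
- (ii) *a real plane tangent to $L$ contains no non-real point of $A$;*
- (iii$^{\rm a}$) *every generic real plane meets $L$ in $d$ or $d-2$ points;*
- (iii$^{\rm t}$) $\operatorname{ps}(L)=d-2$;
- (iv$^{\rm a}$) *every generic projection has at least $N_d-1$ hyperbolic nodes;*
- (iv$^{\rm t}$) $\operatorname{cr}(L)=N_d-1$;
- (v) *up to reflection, $L$ is isotopic to $T_{\rm proj}(d,d-2)$.*

### 1.2. Links of any genus

The curve $A$ is *dividing* if $A\setminus L$ is disconnected. In this case each half induces a *complex orientation* on its boundary $L$. Denoting the components of $L$ by $K_j$, put
$$w_\lambda(L)=w(L)+2\sum_{i<j}\operatorname{lk}(K_i,K_j),\qquad w_{|\lambda|}(L)=|w(L)|+2\sum_{i<j}|\operatorname{lk}(K_i,K_j)|.$$
The first invariant is defined for dividing curves, using a complex orientation. The signs of the crossings of $K_i$ with $K_j$ add up to $2\operatorname{lk}(K_i,K_j)$. So, for any generic projection, $w_\lambda$ is the sum of the signs of all real nodes, and
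$$|w_\lambda(L)|\le w_{|\lambda|}(L)\le\#\{\text{real nodes}\}\le\delta. \tag{1}$$

Take positive integers $a_0,\dots,a_g$, distinct $c_0,\dots,c_g\in\mathbb C$ and a small $\varepsilon>0$. The complex curves
$$(z_2-c_jz_1)^{a_j}=\varepsilon z_1^{a_j+2},\qquad j=0,\dots,g, \tag{2}$$
cut an oriented link on $\mathbb S^3$. Its image in $\mathbb{RP}^3$ is denoted by $W_g(a_0,\dots,a_g)$.

**Theorem 2** (Mikhalkin–Orevkov [11]). *For any $g$, the following are equivalent:*

- (i) $w_{|\lambda|}(L)=\delta$;
- (i′) *$A$ is dividing and $|w_\lambda(L)|=\delta$;*
- (ii) *a real plane tangent to $L$ contains no non-real point of $A$;*
- (iii$^{\rm a}$) *every generic real plane meets $L$ in $d$ or $d-2$ points;*
- (iii$^{\rm t}$) $\operatorname{ps}(L)=d-2$;
- (iv$^{\rm a}$) *every generic projection has at least $\delta-1$ hyperbolic nodes;*
- (iv$^{\rm t}$) $\operatorname{cr}(L)=\delta-1$;
- (v) *up to reflection, $L$ is isotopic to some $W_g(a_0,\dots,a_g)$ with $a_0+\dots+a_g=d-2$;*
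- (v′) *$A$ is dividing, and (v) holds for oriented links when $L$ carries a complex orientation.*

Theorem 1 is the case $g=0$, because $W_0(d-2)$ is isotopic to $T_{\rm proj}(d,d-2)$ (Lemma 3.1). Note that a smooth rational curve of degree $d\ge3$ is never planar.

Conditions (iii$^{\rm t}$) and (iv$^{\rm t}$) are handled by two topological facts.

**Proposition 1.1.** $\operatorname{ps}(W_g(a_0,\dots,a_g))\ge a_0+\dots+a_g$.

**Proposition 1.2.** *Every smooth link $M\subset\mathbb{RP}^3$ with $k$ components satisfies*
$$\operatorname{cr}(M)+k\ \ge\ \tfrac12\operatorname{ps}(M)\,(\operatorname{ps}(M)+1).$$

### 1.3. Relation to earlier work

The implication (i) ⇒ (v) for $g=0$ was proved in [10], and both theorems in [11]. These proofs rest on the tangent surface of $L$. In [11] one shows that the torsion of $L$ has constant sign and that the tangent surface is a union of tori with cuspidal edges. The solid tori they bound are located by means of linking numbers and a classification of positively linked lines. Murasugi's theorem on the crossing number of torus links [14] then gives the number of components of $L$, as well as $\operatorname{cr}(L)$. The same method is used in [12], and [13] takes Theorem 2 as an input. Analogues of (iii$^{\rm a}$) in higher dimensions are studied in [8] and [1]. In [8], the fact that (iii$^{\rm a}$) forces $L$ to have $g+1$ components is deduced from [11].

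We work with the real lines $q\bar q$, $q\in A$. In [11] the fact that they fibre a domain of $\mathbb{RP}^3$ is observed after the main proof. Here their disjointness is the starting point. Writing them as $z_2=\alpha z_1+\beta\bar z_1$, we find that $\alpha$ embeds $A/\mathrm{conj}$ in the sphere and that scaling $\beta$ to zero moves $L$ to $W_g(a_0,\dots,a_g)$. This replaces the whole study of the tangent surface. Murasugi's theorem is not needed either.

Several ideas are borrowed. Viewing a family of disjoint lines as the graph of a contraction, and deforming it to Hopf fibres, is due to Gluck and Warner [4]; see also [6]. Proposition 1.2 is derived from a form of Lins' theorem [9], which we prove in full. That proof uses known tools, namely smoothing of crossings and co-orientation by a distance function (cf. [5], [3]). Lemma 2.2, Corollary 2.3 and Proposition 1.1 are variants of arguments from [11].

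The realizability of all the links $W_g(a_0,\dots,a_g)$ is a separate result, [11, Theorem 3]. It is neither used nor reproved here.

### 1.4. Plan of the paper

Section 2 introduces the lines $q\bar q$, and §3 proves Theorem 2. Propositions 1.1 and 1.2 are proved in §4.

We use Harnack's bound ($L$ has at most $g+1$ components) and two classical general position facts for non-planar curves (see [7, IV.3], [2, III.1], [16, §2.1]).

- (G1) A generic plane meets $A$ in $d$ distinct points, no three of them collinear, and the tangent lines at these points are pairwise disjoint.
- (G2) A generic tangent plane meets $A$ in one double point and $d-2$ simple points.

Real planes are Zariski dense among all planes, and real planes tangent to $L$ are Zariski dense among the tangent planes. So both facts apply to generic real planes. The complex tangent line of $A$ at $q$ is denoted by $T_q$.

## 2. Real lines through conjugate points

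The quotient $S=A/\mathrm{conj}$ is a compact connected surface with boundary $L$, and $\chi(S)=1-g$. We use the same letter for a point of $A$ and its image in $S$. Let $\ell_q\subset\mathbb{RP}^3$ be the real locus of the line $q\bar q$ if $q\notin L$, and of $T_q$ if $q\in L$. It depends continuously on $q\in S$.

**Lemma 2.1.** *Each of (ii) and (iii$^{\rm a}$) is equivalent to the following condition:*

(D) *the lines $\ell_q$, $q\in S$, are pairwise disjoint.*

*Proof.* (ii) ⇒ (iii$^{\rm a}$). Let $\Omega$ be the set of real planes containing a non-real point of $A$. It is the union of the pencils with axes $\ell_q$, $q\in S\setminus L$, so it is connected. By (ii), all planes of $\Omega$ are transverse to $L$. Hence they all meet $L$ in the same number of points. By (G2) and (ii), some real plane meets $A$ in one double and $d-2$ simple points, all real. A small shift turns the double point into a non-real pair, so the number in question is $d-2$. A generic real plane outside $\Omega$ meets $L$ in $d$ points.

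(iii$^{\rm a}$) ⇒ (D). Suppose that $\ell_q$ meets $\ell_r$, where $q\ne r$ in $S$. Then both lines lie in a real plane $\{F=0\}$. Let $G$ be a real linear form with $G(q),G(r)\ne0$. If $q$ is real, then $F/G=ct^m+\cdots$ with $m\ge2$ in a real local coordinate $t$ at $q$, and likewise for $r$. The signs of $G$ on two independent real vectors can be prescribed freely, so we may assume that $c>0$ at each of $q,r$ which is real.

For small $\varepsilon>0$, the plane $F+\varepsilon G=0$ now contains a non-real conjugate pair close to $\{q,\bar q\}$ and another close to $\{r,\bar r\}$. So do all nearby real planes, contrary to (iii$^{\rm a}$).

(D) ⇒ (ii). A real plane tangent to $L$ at $q$ and passing through a non-real point $r\in A$ would contain both $\ell_q$ and $\ell_r$. ∎

**Lemma 2.2.** *Let $q,r$ be distinct non-real points of a generic real plane section of $A$. Then some generic real projection has a node whose preimages are arbitrarily close to $q$ and $r$.*

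*Proof.* The line $qr$ lies in a real plane, so it has a real point $x$. By (G1), $x\notin A$ and $T_q\cap T_r=\varnothing$. Hence the projection from $x$ takes the germs of $A$ at $q$ and $r$ to two smooth branches which cross transversally. Such a crossing survives any small move of $x$. ∎

**Corollary 2.3.** (a) *One always has $\operatorname{ps}(L)\le d-2$ and $\operatorname{cr}(L)\le\delta-1$.*

(b) *Each of (i) and (iv$^{\rm a}$) implies (iii$^{\rm a}$).*

*Proof.* (a) The set $\Omega$ is open and non-empty, so some generic real plane contains a non-real pair $q,\bar q\in A$. This gives the first bound. Lemma 2.2 with $r=\bar q$ gives a node which is not hyperbolic, and hence the second bound.

(b) If (iii$^{\rm a}$) fails, we can apply Lemma 2.2 with $r\ne\bar q$. The resulting node is not real, and neither is its conjugate. So this projection has at most $\delta-2$ real nodes. This excludes (iv$^{\rm a}$) and, by (1), also (i). ∎

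## 3. Straightening the lines (proof of Theorem 2)

### 3.1. The model links as closed braids

The coordinates
$$\zeta=z_1/\bar z_1,\qquad u=z_2/z_1$$
identify $\mathbb{RP}^3\setminus\{z_1=0\}$ with $\mathbb S^1\times\mathbb C$, where $\mathbb S^1$ is the unit circle.

**Lemma 3.1.** *Let $\gamma_0,\dots,\gamma_g:\mathbb S^1\to\mathbb C$ be smooth injective maps which run counterclockwise along the boundaries of pairwise disjoint closed topological disks. Then the oriented link with components*
$$(\zeta,u)=(\tau^{a_j},\gamma_j(\tau)),\qquad\tau\in\mathbb S^1, \tag{3}$$
*is isotopic to $W_g(a_0,\dots,a_g)$.*

*Proof.* By the Schoenflies theorem, any two such systems of parametrized Jordan curves are isotopic in $\mathbb C$. An isotopy of the curves gives an isotopy of the closed braids (3), which can be made smooth by approximating the coordinate $u$.

It remains to see that $W_g(a_0,\dots,a_g)$ has the form (3). On $\mathbb S^3$, equation (2) reads
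$$(u-c_j)^{a_j}(1+|u|^2)=2\varepsilon\zeta .$$
Taking absolute values, we see that $u$ runs over a small Jordan curve which meets each ray from $c_j$ once. Taking arguments, we get $\zeta=\tau^{a_j}$ with $\tau=(u-c_j)/|u-c_j|$. The orientation as the boundary of the complex curve is that of increasing $\arg z_1$, hence of increasing $\arg\tau$. ∎

The knot $T_{\rm proj}(a+2,a)$ is the case $(\zeta,u)=(\tau^a,\tau)$.

### 3.2. The main inequality

In §§3.2–3.4 we assume (D). Note that disjoint real lines have disjoint complexifications.

By (G1), applied to a plane of $\Omega$, there is a non-real point $p\in A$ with $T_p\cap T_{\bar p}=\varnothing$. Choose complex linear forms $z_1,z_2$ on $\mathbb C^4$ such that $T_{\bar p}=\{z_1=z_2=0\}$ and $z_1(p)=0$. Let $z_1^*,z_2^*$ be the forms with conjugate coefficients. Then $T_p=\{z_1^*=z_2^*=0\}$, and $(z_1:z_2:z_1^*:z_2^*)$ are coordinates on $\mathbb{CP}^3$.

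On real vectors we have $z_j^*=\bar z_j$, so $(z_1,z_2)$ identifies $\mathbb R^4$ with $\mathbb C^2$. We may take it to be the identification used in §1, since a real linear change of coordinates is isotopic to the identity or to a reflection.

In these coordinates $\ell_p=\{z_1=0\}$. Every other line $\ell_q$ misses $\ell_p$, so it is the graph of an $\mathbb R$-linear map:
$$\ell_q=\{z_2=\alpha(q)z_1+\beta(q)\bar z_1\}=\{u=\alpha(q)+\beta(q)/\zeta\}. \tag{4}$$
The functions $\alpha,\beta:S\setminus\{p\}\to\mathbb C$ are continuous, and their restrictions to $L$ are smooth.

**Lemma 3.2.** *In the local coordinate $t=z_1/z_2$ of $A$ at $p$, we have $\alpha=1/t+O(t)$ and $\beta=O(1)$. Moreover,*
$$|\alpha(q)-\alpha(r)|>|\beta(q)-\beta(r)|\qquad\text{for all distinct } q,r\in S\setminus\{p\}. \tag{5}$$

*Proof.* A point of $A$ near $p$ has the form $q=(t:1:\xi:\eta)$ with $\xi,\eta=O(t^2)$, and then $\bar q=(\bar\xi:\bar\eta:\bar t:1)$. Both points satisfy $z_2=\alpha z_1+\beta z_1^*$. Solving these two equations, we get
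$$\alpha=\frac{\bar t-\xi\bar\eta}{|t|^2-|\xi|^2}=\frac1t+O(t),\qquad \beta=\frac{t\bar\eta-\bar\xi}{|t|^2-|\xi|^2}=O(1).$$

An equation $az+b\bar z=0$ has a non-zero root whenever $|a|=|b|$. So, by (D), the two sides of (5) are never equal. The space of pairs of distinct points of the connected surface $S\setminus\{p\}$ is connected, and (5) holds when $r$ is fixed and $q$ is close to $p$. Hence it holds everywhere. ∎

### 3.3. The isotopy type

We prove (D) ⇒ (v′) in three steps.

*The function $\alpha$.* Put $\alpha(p)=\infty$. By Lemma 3.2, $\alpha$ embeds $S$ in the sphere $\mathbb{CP}^1$. Since $\chi(S)=1-g$, the surface $S$ is a sphere with $g+1$ holes, and $L=K_0\cup\dots\cup K_g$. The map $A\setminus L\to S\setminus L$ is the orientation covering, so $A$ is dividing. Identify $S$ with the closed half of $A$ containing $p$, and orient $L$ as the boundary of the *other* half.

The set $\alpha(S\setminus K_j)$ is connected and contains $\infty$, so it lies outside the Jordan curve $\alpha(K_j)$. Hence these curves bound pairwise disjoint closed disks in $\mathbb C$. The embedding $\alpha$ preserves orientation, because $\alpha\sim1/t$ at $p$. Therefore each curve $\alpha(K_j)$ runs counterclockwise.

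*The function $\zeta$.* On $L$, the coordinate $\zeta$ agrees with the rational function $z_1/z_1^*$ on $A$, which we also denote by $\zeta$. It has a pole at $p$ and a zero at $\bar p$. By (D), the line $p\bar p=\{z_1=z_1^*=0\}$ meets $A$ only at $p$ and $\bar p$, and it is not tangent there. So $\zeta$ has degree $d-2$.

The planes $z_1=\mu z_1^*$ with $|\mu|=1$ are the real planes through $\ell_p$. By (D), none of them contains another line $\ell_q$. This means that $|\zeta|\ne1$ on $A\setminus L$ and that $\zeta$ has no critical points on $L$. Thus $\zeta:L\to\mathbb S^1$ is a covering of degree $d-2$. It preserves orientation, since $|\zeta|>1$ on the half containing $p$.

Let $a_j\ge1$ be the degree of $\zeta$ on $K_j$, so that $\sum a_j=d-2$. Parametrize $K_j$ by $\tau\in\mathbb S^1$ in such a way that $\zeta=\tau^{a_j}$.

*The isotopy.* For $0\le s\le1$, consider the map
$$\varphi_s:L\to\mathbb S^1\times\mathbb C,\qquad \varphi_s(q)=\bigl(\zeta(q),\ \alpha(q)+s\,\beta(q)/\zeta(q)\bigr).$$
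It is an immersion because $\zeta$ is, and it is injective by (5). Each $q\in L$ lies on its tangent line (4), so $\varphi_1$ is the inclusion of $L$. The link $\varphi_0(L)$ has the form (3) with $\gamma_j=\alpha|_{K_j}$. Lemma 3.1 now gives (v′).

### 3.4. The writhe

We prove (D) ⇒ (i′). We already know that $A$ is dividing.

By Lemma 3.2, $\alpha+\beta$ is also an embedding $S\to\mathbb{CP}^1$ taking $p$ to $\infty$. As $S$ has non-empty boundary, this embedding omits some value $u_0\in\mathbb C$. By (4), the point $(\zeta,u)=(1,u_0)$ lies on none of the lines $\ell_q$. Their union is compact, so we can choose a generic centre of projection $x\in\mathbb{RP}^3$ outside it.

Let $q,r\in A$ be the preimages of a node, and suppose that $q$ is not real. The real plane spanned by $\ell_q$ and $x$ contains $r$. By (D), either $r=\bar q$ or $r$ is real. In both cases the line through $x,q,r$ is real, so $x\in\ell_q$, a contradiction. Thus all $\delta$ nodes are hyperbolic.

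The crossing with preimages $q,r$ is also the only crossing of the projection of the oriented tangent lines $\ell_q,\ell_r$. So its sign is $2\operatorname{lk}(\ell_q,\ell_r)$. Both lines are oriented by increasing $\arg\zeta$. Replace $\beta$ by $s\beta$ in (4) and let $s$ decrease to $0$. By (5), the two lines stay disjoint, and they end as two lines $u=\mathrm{const}$. All pairs of such lines are isotopic. Hence all crossings have the same sign, and $|w_\lambda(L)|=\delta$.

### 3.5. End of the proof

By Lemma 2.1, (ii) ⇔ (iii$^{\rm a}$) ⇔ (D). By §3.4, (1) and Corollary 2.3(b),
$$\text{(D)}\Rightarrow\text{(i}'\text{)}\Rightarrow\text{(i)}\Rightarrow\text{(iii}^{\rm a}\text{)}.$$
The remaining conditions form the chain
$$\text{(D)}\Rightarrow\text{(v}'\text{)}\Rightarrow\text{(v)}\Rightarrow\text{(iii}^{\rm t}\text{)}\Rightarrow\text{(iv}^{\rm t}\text{)}\Rightarrow\text{(iv}^{\rm a}\text{)}\Rightarrow\text{(iii}^{\rm a}\text{)}.$$
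The first arrow is §3.3, the second and the fifth are trivial, and the last is Corollary 2.3(b). The third follows from Proposition 1.1 and Corollary 2.3(a). For the fourth, let $\operatorname{ps}(L)=d-2$. Proposition 1.2 and Harnack's bound give $\operatorname{cr}(L)\ge N_d-(g+1)=\delta-1$, and Corollary 2.3(a) gives the opposite inequality. ∎

## 4. Plane sections and crossings of smooth links

### 4.1. The plane section number (proof of Proposition 1.1)

It is enough to bound the number of points on each component separately. By Lemma 3.1, a component is isotopic to the knot $K=\{(\zeta,u)=(\tau^a,\tau)\}$ with $a=a_j$. This knot lies on the torus $H=\{|u|=1\}$. Let $P$ be a surface isotopic to a plane and transverse to $K$. We may assume that it is also transverse to $H$. We must show that $\#(P\cap K)\ge a$.

The projective line $\{u=1\}\subset H$ has odd intersection number with $P$. So some circle $c$ of $P\cap H$ is homologically non-trivial in $H$. It is two-sided in $P\cong\mathbb{RP}^2$, and hence bounds a disk there. Lift this disk to $\mathbb S^3$. Its boundary $\tilde c$ is a curve of some class $(m,n)\ne(0,0)$ on the torus $|z_1|=|z_2|=1$.

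A close parallel copy of $\tilde c$ on this torus misses the disk. So its linking number with $\tilde c$, which is $\pm mn$, vanishes. The preimage of $K$ has class $(a,a+2)$, so it meets $\tilde c$ in at least $|m(a+2)-na|\ge a$ points. As $\tilde c$ projects bijectively onto $c$, the claim follows. ∎

### 4.2. Curves in the projective plane

In the rest of the paper a *curve* is a generic immersion of finitely many circles, called its *components*. The *length* of a generic path is the number of its intersections with the curve. The *width* of a curve in $\mathbb{RP}^2$ is the least length of a non-contractible loop. The parity of the width depends only on the mod 2 homology class of the curve, so it is preserved by both smoothings of any crossing.

**Lemma 4.1** (cf. Lins [9]). *Let $C\subset\mathbb{RP}^2$ be a curve of width $n$. Suppose that each smoothing of each crossing decreases the width. Then $C$ has at least $n$ non-contractible components.*

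*Proof.* Let $\tilde C$ be the preimage of $C$ in the sphere $\mathbb S^2$. For $x,y\notin\tilde C$, let $\rho(x,y)$ be the least length of a path from $x$ to $y$. Then $\rho(x,-x)\ge n$. All paths with the same ends have lengths of the same parity, so $\rho(x,y)$ changes by exactly $1$ when $y$ crosses an edge of $\tilde C$.

*Step 1. If $x,x'$ lie in opposite corners at a crossing $v$ of $\tilde C$, then $\rho(x,-x')\le n-2$.*

Smooth $C$ at the image of $v$ so as to open a channel between these two corners. The new curve admits a non-contractible loop of length at most $n-2$. This loop must use the channel, and we may assume that it passes through the image of $v$ each time it does so. Cut it at this point into loops and keep a non-contractible one. Its lift is a path of length at most $n-2$ from the corner of $x$ or $x'$ to the corner of $-x$ or $-x'$. Since $\rho(x,-x)\ge n$, $\rho(x',-x')\ge n$ and $\rho(x',-x)=\rho(x,-x')$, the claim follows.

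*Step 2. Fix $o\notin\tilde C$, and co-orient each edge of $\tilde C$ towards the side where $\rho(o,\cdot)$ is larger. Then these co-orientations agree along each component.*

Otherwise there is a crossing $v$ whose corners $x_1,x_2,x_3,x_4$, in cyclic order, are at distances $m,m+1,m,m+1$ from $o$. Shortest paths from $o$ to $x_1$ and to $x_3$, joined through $v$, form a loop. By Step 1 there is a path $\sigma$ of length at most $n-2$ from $x_2$ to $-x_4$. The paths $\sigma$ and $-\sigma$, joined through $v$ and $-v$, form a second loop.

The two loops cross at $v$. As they lie on a sphere, they meet at another point $y$, and by general position $y\notin\tilde C$. By symmetry we may assume that $y$ lies on $\sigma$ and on the path from $o$ to $x_1$. Cutting these two paths at $y$ and reconnecting them, we get
$$\rho(o,x_2)+\rho(x_1,-x_4)\le m+(n-2).$$
But $\rho(o,x_2)=m+1$ and $\rho(x_1,-x_4)\ge\rho(x_1,-x_1)-1\ge n-1$, a contradiction.

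*Step 3. A shortest path meets each component of $\tilde C$ at most once.*

Suppose that it meets a component twice. Let $o$ be the start of the path, and let $o'$ be a point of the path between the two intersections. The co-orientations defined by $o$ and $o'$ are opposite at the first intersection and equal at the second. This contradicts Step 2.

*Step 4.* Take a non-contractible loop of length $n$. Its preimage is a loop $\Gamma$ which meets $\tilde C$ at consecutive points $y_1,\dots,y_{2n}$, where $y_{i+n}=-y_i$. Every half of $\Gamma$ joins two antipodal points and has length $n$, so it is a shortest path. By Step 3, two of the points $y_i$ can lie on the same component only if they are antipodal. Each component meets $\Gamma$ an even number of times, so $y_i$ and $-y_i$ do lie on the same component. Thus $\tilde C$ has $n$ distinct components invariant under the antipodal map. They cover $n$ distinct non-contractible components of $C$. ∎

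### 4.3. The crossing number (proof of Proposition 1.2)

After an isotopy, we may assume that the projection $C$ of $M$ from a point $x$ has $\operatorname{cr}(M)$ crossings. Let $n$ be the width of $C$.

A non-contractible loop of length $n$ can be taken simple: at a self-crossing, cut it into two loops and keep the non-contractible one. An isotopy of $\mathbb{RP}^2$ takes this simple loop to a line. Lifting the isotopy to the line bundle $\mathbb{RP}^3\setminus\{x\}\to\mathbb{RP}^2$, we move $M$ to a link which meets the plane over this line transversally in $n$ points. Hence $n\ge\operatorname{ps}(M)$.

Smooth the crossings of $C$ one at a time, for as long as this is possible without decreasing the width. Suppose that the process stops after $s$ steps. The resulting curve has $\operatorname{cr}(M)-s$ crossings and at most $k+s$ components. By Lemma 4.1, at least $n$ of these components are non-contractible, and any two such components cross. Therefore
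$$k+s\ge n,\qquad \operatorname{cr}(M)-s\ge n(n-1)/2 .$$
Adding these inequalities gives $\operatorname{cr}(M)+k\ge n(n+1)/2$. ∎
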